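\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CB}{\operatorname{CB}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}

\title[Rognes' connectivity conjecture for free groups]{A short proof of the free group analogue of Rognes' connectivity conjecture}
\author{Claude}
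\date{Autonomous unpublished manuscript}
\keywords{Free groups; Sphere systems; Common basis complex}
\subjclass[2020]{20F65, 20E05, 57M07}

\begin{document}

\begin{abstract}
Br\"uck, Miller and Piterman proved that the common basis complex of $F_n$ is homotopy equivalent to a wedge of $(2n-3)$-spheres. We give a short proof that needs neither partial decompositions nor a degree theorem. It also identifies the homology of the complex as an $\Aut(F_n)$-module induced from a symmetric group.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The common basis complex and the main theorem}

The common basis complex of $R^n$ arose in Rognes' rank filtration of the algebraic $K$-theory of a ring $R$ \cite{Rog}. He conjectured that it is $(2n-4)$-connected when $R$ is local or Euclidean. This holds for fields \cite{MPW} and fails for some Euclidean number rings \cite{BMP26}.

The complex has a counterpart $\CB(F_n)$ for the free group of rank $n$. Its vertices are the non-trivial proper free factors of $F_n$. A set of them is a simplex if it has a \emph{common basis}, meaning a basis $B$ of $F_n$ such that every member of the set is generated by part of $B$. We give a new proof of the following theorem of Br\"uck--Miller--Piterman \cite[Theorem 1.1]{BMP}.

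\begin{theorem}\label{thm:main}
For every $n\geq 1$, the complex $\CB(F_n)$ is homotopy equivalent to a wedge of spheres of dimension $2n-3$.
\end{theorem}

The proof also says what the spheres are. Embed the symmetric group $\Sigma_{n+1}$ in $\Aut(F_n)$ by letting it permute the edges of the graph that has two vertices joined by $n+1$ edges. Let $V_n$ be the tree representation of $\Sigma_{n+1}$ (see Theorem~\ref{thm:trees}); it has rank $(n-1)!$.

\begin{theorem}\label{thm:module}
For $n\geq 2$, there is an isomorphism of $\Aut(F_n)$-modules
\[
\widetilde H_{2n-3}(\CB(F_n);\Z)\cong \Ind_{\Sigma_{n+1}}^{\Aut(F_n)}(\sgn\otimes V_n).
\]
\end{theorem}

\subsection{Two models of \texorpdfstring{$\CB(F_n)$}{CB(Fn)}}

We establish homotopy equivalences
\begin{equation}\label{eq:models}
\CB(F_n)\;\simeq\;\cJ\;\simeq\;\cC .
\end{equation}
A simplex of $\cJ$ is a flag of free factors together with a compatible chain of free product decompositions. The first equivalence comes from a remark about sublattices of a Boolean lattice.

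The complex $\cC$ lies in Hatcher's contractible sphere complex $\cS$. Each vertex of $\cJ$ determines a subcomplex of $\cC$, and these subcomplexes cover $\cC$. Their intersection over a simplex of $\cJ$ is a join with a contractible factor. The vertices whose subcomplex contains a given sphere system span a cone. These two observations give the second equivalence.

Finally, we pass from $\cC$ to $\cS$ by adding the missing simplices in stages. Only one stage changes the homotopy type, and it cones off copies of $S^{n-1}*\bigvee S^{n-3}=\bigvee S^{2n-3}$.

\subsection{Relation to earlier work}

Both models are due to \cite{BMP}, which builds on Hatcher--Vogtmann's study of decompositions \cite{HVCerf}. Our $\cJ$ is a simplicial form of their poset $\mathrm{FCD}_n$, and $\cC$ is their $\mathrm{FCD}^{\mathrm g}_n$. Lemmas~\ref{lem:basis} and~\ref{lem:model} correspond to \cite[Lemmas 3.1 and 5.2]{BMP}, and a join like the one in Lemma~\ref{lem:intersection} occurs in \cite[Section 5.2]{BMP}. We prove all of these here. The argument of \cite{BMP} is shortened in three places.

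\begin{enumerate}
\item There, $\CB(F_n)$ is compared with $\mathrm{FCD}_n$ through the poset of partial decompositions, using the main theorem of \cite{BPW}. We make the comparison directly.
\item The longest part of \cite{BMP} analyses the fibres of a map from the geometric model to the algebraic one. Each fibre is a union of a subcomplex and an upward-closed poset, and it is contracted in several steps. We attach a sub\emph{complex} to each decomposition. Then only intersections have to be understood, and they can be written down.
\item Connectivity is deduced in \cite{BMP} from the degree theorem of Aygun--Miller \cite{AM} and from its proof. We borrow the notion of a pillar from \cite{AM}, and our filtration is the degree filtration on the complement of $\cC$. On that complement every pillar cuts the manifold into just two pieces. As a result, we need no degree theorem, no complexes of non-separating spheres and no modification of simplicial maps.
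\end{enumerate}

Our inputs are Quillen's fibre theorem and the standard facts on free factors and sphere complexes stated in Section~\ref{sec:setup}. Apart from the classical homotopy type of the complex of trees, all of them are also used directly in \cite{BMP}. The wedges of $(n-1)!$ spheres behind Theorem~\ref{thm:module}, one for each marked graph with two vertices and $n+1$ edges between them, also appear in Br\"uck's work on the boundary of Outer space \cite{Bru}.

\subsection{Outline}

Section~\ref{sec:setup} fixes notation and states the results we quote. Sections~\ref{sec:J} and~\ref{sec:C} prove the two equivalences in \eqref{eq:models}. Section~\ref{sec:connectivity} determines the homotopy type of $\cC$ and proves both theorems.

\section{Setup and preliminaries}\label{sec:setup}

The complex $\CB(F_1)$ is empty, so it is $S^{-1}$. From now on $n\geq 2$, $F=F_n$ and $\CB=\CB(F_n)$.

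\subsection{Posets and simplicial complexes}

We identify a simplicial complex with its poset of non-empty simplices, and give a poset the topology of its order complex. Recall that poset maps $f\leq g$ are homotopic, and that a join with a contractible factor is contractible.

\begin{theorem}[{Quillen \cite[Section 1]{Qui}}]\label{thm:quillen}
A poset map $f\colon X\to Y$ is a homotopy equivalence if all fibres $f^{-1}(Y_{\leq y})$ are contractible, or if all fibres $f^{-1}(Y_{\geq y})$ are contractible.
\end{theorem}

We also use the following consequence, which is in \cite[Section 1]{Qui} as well.

\begin{corollary}\label{cor:cover}
Let $K$ and $L$ be simplicial complexes, and let a subcomplex $L_v\subseteq L$ be given for each vertex $v$ of $K$. Suppose that
\begin{enumerate}
\item for each simplex $x$ of $K$, the intersection $L_x=\bigcap_{v\in x}L_v$ is contractible;
\item for each simplex $y$ of $L$, the full subcomplex $K_y\subseteq K$ on $\{v: y\in L_v\}$ is contractible.
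\end{enumerate}
Then $K\simeq L$.
\end{corollary}

\begin{proof}
Project the poset $\{(x,y)\in K\times L: y\in L_x\}$ to $K$. The preimage of $K_{\geq x}$ deformation retracts to $L_x$ by $(x',y)\mapsto(x,y)$, so the projection is a homotopy equivalence. The same argument, with $K_y$, applies to the projection to $L$.
\end{proof}

\subsection{Free factors and decompositions}

By a \emph{factor} we mean a non-trivial proper free factor of $F$. By the Kurosh subgroup theorem, a free factor of $F$ is also a free factor of every subgroup that contains it.

A \emph{decomposition} is a set $d=\{D_1,\dots,D_k\}$ of $k\geq2$ factors, called its \emph{blocks}, with $F=D_1*\dots*D_k$. We write $d\leq d'$, and call $d$ \emph{finer} than $d'$, if each block of $d$ lies in a block of $d'$. In that case each block of $d'$ is the free product of the blocks of $d$ that it contains. We say that $d$ \emph{splits} a subgroup $A$ if the groups $A\cap D_i$ generate $A$. Then $A$ is their free product.

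\subsection{Sphere complexes}

Let $M_{g,s}$ be the connected sum of $g$ copies of $S^1\times S^2$ with $s$ open balls removed. We call $M_{0,s}$ a \emph{punctured sphere}. A \emph{system} in $N\cong M_{g,s}$ is a non-empty finite set of disjoint $2$-spheres in the interior of $N$ such that no two are parallel and none bounds a ball or is parallel to a boundary sphere. Isotopy classes of systems are the simplices of the \emph{sphere complex} $\cS(N)$ \cite{Hat}. Removing thin open tubular neighbourhoods of the spheres of a system $\delta$ leaves its \emph{pieces} $N_0,\dots,N_m$. Each piece is again some $M_{g',s'}$, and the link of $\delta$ in $\cS(N)$ is the join $\cS(N_0)*\dots*\cS(N_m)$.

Now let $N\cong M_{g,1}$ with $g\geq 1$, based at a point of $\partial N$. The \emph{base piece} $P(\delta)$ of a system is the piece containing $\partial N$. By van Kampen's theorem, $\pi(\delta):=\pi_1(P(\delta))$ is a proper, possibly trivial, free factor of $\pi_1(N)$, and it shrinks as $\delta$ grows. For $A\leq\pi_1(N)$, let $\cS_A(N)$ be the subcomplex of systems with $A\leq\pi(\delta)$.

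\begin{theorem}[{Laudenbach \cite{Lau}; see \cite[Section 2]{HV}}]\label{thm:laudenbach}
Every automorphism of $\pi_1(M_{g,1})$ is induced by a diffeomorphism that fixes the boundary pointwise. If such a diffeomorphism induces the identity on $\pi_1$, then it acts trivially on $\cS(M_{g,1})$.
\end{theorem}

\begin{theorem}\label{thm:contractible}
Let $g,s\geq1$.
\begin{enumerate}
\item \textup{(Hatcher \cite[Theorem 2.1 and Lemma 2.2]{Hat})} The complex $\cS(M_{g,s})$ is contractible.
\item \textup{(Hatcher--Vogtmann \cite[Theorem 2.1]{HV})} For each proper free factor $A$ of $\pi_1(M_{g,1})$, the complex $\cS_A(M_{g,1})$ is contractible.
\end{enumerate}
\end{theorem}

A sphere in $M_{0,n+1}$ is determined up to isotopy by the way it partitions the boundary components. This identifies $\cS(M_{0,n+1})$ with the complex $T_n$ of trees with $n+1$ labelled leaves. For $n=2$ it is empty.

\begin{theorem}[{see Robinson--Whitehouse \cite{RW}}]\label{thm:trees}
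The complex $T_n$ is homotopy equivalent to a wedge of $(n-1)!$ spheres of dimension $n-3$.
\end{theorem}

The \emph{tree representation} of $\Sigma_{n+1}$ is $V_n=\widetilde H_{n-3}(T_n;\Z)$.

We fix $M=M_{n,1}$ and an identification $\pi_1(M)=F$. We write $\cS=\cS(M)$ and $\cS_A=\cS_A(M)$. By Theorem~\ref{thm:laudenbach}, the group $\Aut(F)$ acts on $\cS$.

\section{The complex \texorpdfstring{$\cJ$}{J} and its equivalence with \texorpdfstring{$\CB$}{CB}}\label{sec:J}

\begin{definition}
The vertices of $\cJ$ are the factors and the decompositions of $F$. A simplex is a non-empty set consisting of a chain of factors and a chain of decompositions, such that each of these decompositions splits each of these factors.
\end{definition}

For a simplex $x$ of $\cJ$, let $u(x)$ consist of the factors in $x$ and the blocks of the decompositions in $x$.

\begin{lemma}\label{lem:basis}
The set $u(x)$ has a common basis.
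\end{lemma}

\begin{proof}
Let $A_1<\dots<A_r$ be the factors in $x$. Let $d$ be the finest decomposition in $x$, or $\{F\}$ if there is none. For $D\in d$, the group $A_j\cap D$ is a free factor of $A_j$, hence of $F$. So each term of $A_1\cap D\leq\dots\leq A_r\cap D\leq D$ is a free factor of the next. Choose a basis of $D$ by extending bases along this chain. The union of these bases over all $D\in d$ is a common basis for $u(x)$.
\end{proof}

\begin{proposition}\label{prop:CBJ}
There is a homotopy equivalence $\CB\simeq\cJ$.
\end{proposition}

\begin{proof}
For subsets $S,T$ of a basis, we have $\langle S\rangle\cap\langle T\rangle=\langle S\cap T\rangle$, and the two groups generate $\langle S\cup T\rangle$. Call a simplex $L$ of $\CB$ \emph{closed} if $L\cup\{1,F\}$ is closed under intersecting subgroups and under taking the subgroup they generate. Let $\Lambda\subseteq\CB$ be the poset of closed simplices. Every simplex $\sigma$ lies in a smallest closed simplex $\overline\sigma$, so $\sigma\mapsto\overline\sigma$ is a homotopy equivalence $\CB\to\Lambda$.

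We apply Theorem~\ref{thm:quillen} to the map $\cJ\to\Lambda$, $x\mapsto\overline{u(x)}$. Fix $L\in\Lambda$ and a common basis $B$ for it, and order $L$ by inclusion. Let $\mathrm D(L)$ be the finite poset of decompositions with all blocks in $L$. Members of $L$ correspond to subsets of $B$, and members of $\mathrm D(L)$ to partitions of $B$. Hence every member of $\mathrm D(L)$ splits every member of $L$. The fibre over $\Lambda_{\leq L}$ is therefore the join of the order complexes of $L$ and $\mathrm D(L)$. We show that one of the two is contractible.

If $\mathrm D(L)$ is non-empty, the common refinement of its members is its least element, because $L$ is closed.

Suppose that $\mathrm D(L)$ is empty. The minimal members of $L$ correspond to disjoint proper subsets of $B$. They do not form a decomposition, so they generate a proper subgroup $U\in L$. Every $A\in L$ contains a minimal member, so $A\cap U\in L$. Now $A\geq A\cap U\leq U$ contracts $L$.
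\end{proof}

\section{The geometric complex \texorpdfstring{$\cC$}{C} and its equivalence with \texorpdfstring{$\cJ$}{J}}\label{sec:C}

The \emph{exterior} $E(\delta)$ of a system $\delta\in\cS$ is the closure of $M\setminus P(\delta)$.

\begin{definition}
Let $\cC\subseteq\cS$ consist of the systems $\delta$ such that $\pi(\delta)\neq1$ or $E(\delta)$ is disconnected.
\end{definition}

We will cover $\cC$ by subcomplexes $\cC_v$ indexed by the vertices of $\cJ$. For a factor $A$, we take $\cC_A=\cS_A$.

\subsection{The subcomplex of a decomposition}

A \emph{model} of $d=\{D_1,\dots,D_k\}$ is a family of disjoint submanifolds $N_i\cong M_{\operatorname{rk}D_i,1}$ of the interior of $M$ such that the closure $P$ of their complement is a punctured sphere and $\pi_1(P\cup N_i)=D_i$. We identify $\pi_1(N_i)$ with $D_i$ by a path in $P$.

\begin{lemma}\label{lem:model}
Every decomposition $d$ has a model. Up to isotopy, the system $\{\partial N_1,\dots,\partial N_k\}$ depends only on $d$.
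\end{lemma}

\begin{proof}
Gluing the manifolds $M_{\operatorname{rk}D_i,1}$ to $k$ boundary spheres of $M_{0,k+1}$ gives $M$, together with a model of some decomposition with the same ranks as $d$. An automorphism of $F$ takes this decomposition to $d$, and we realize it by a diffeomorphism.

Given two models $(N_i)$ and $(N_i')$ of $d$, matching up their pieces gives a diffeomorphism $f$ of $M$ that fixes $\partial M$ and has $f(N_i)=N_i'$. Then $f_*$ preserves each $D_i$. By Theorem~\ref{thm:laudenbach} for the $N_i$, we can precompose $f$ with diffeomorphisms supported in the $N_i$ to arrange that $f_*$ is the identity. By the same theorem for $M$, the map $f$ then acts trivially on $\cS$.
\end{proof}

Let $\cC_d\subseteq\cS$ be the subcomplex of systems that can be isotoped into $N_1\cup\dots\cup N_k$. It does not depend on the model. By the description of links, it is a join of cones:
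\begin{equation}\label{eq:join}
\cC_d=\big(\{\partial N_1\}*\cS(N_1)\big)*\dots*\big(\{\partial N_k\}*\cS(N_k)\big).
\end{equation}
Write $\delta\in\cC_d$ accordingly as $\delta_1\cup\dots\cup\delta_k$. Put $G_i=D_i$ if $\delta_i$ is empty, and $G_i=1$ if $\partial N_i\in\delta_i$. Otherwise let $G_i<D_i$ be the group $\pi(\delta_i)$ computed in $N_i$. Van Kampen's theorem gives
\begin{equation}\label{eq:pi}
\pi(\delta)=G_1*\dots*G_k,\qquad\text{and hence}\qquad \pi(\delta)\cap D_i=G_i .
\end{equation}

\begin{lemma}\label{lem:Cd}
\leavevmode
\begin{enumerate}
\item If $d\leq d'$, then $\cC_d\subseteq\cC_{d'}$.
\item Suppose that $\pi(\delta)=1$. If $E(\delta)$ is connected, then $\delta$ lies in no $\cC_d$. Otherwise there is a decomposition $d(\delta)$ such that $\delta\in\cC_d$ if and only if $d(\delta)\leq d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts use the following construction. Let $P\subset M$ be a punctured sphere that has $\partial M$ as a boundary component. Sort the components of the closure of $M\setminus P$ into $m\geq2$ non-empty groups, with unions $E_1,\dots,E_m$. Choose disjoint spheres in $P$, of which the $j$-th separates $P\cap E_j$ from the rest of $\partial P$. They bound disjoint submanifolds $N_j'\supset E_j$. If none of these is a ball, they form a model of the decomposition with blocks $\pi_1(P\cup E_j)$.

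For (1), start with a model of $d$ and group its members according to the blocks of $d'$. The result is a model of $d'$ containing the model of $d$.

For (2), let $E_1,\dots,E_m$ be the components of $E(\delta)$. As $P(\delta)$ is a punctured sphere, $F$ is the free product of the groups $H_j=\pi_1(P(\delta)\cup E_j)$. If $m\geq2$, apply the construction to $P(\delta)$ and the $E_j$. No $N_j'$ is a ball, since each contains a sphere of $\delta$. So $d(\delta)=\{H_1,\dots,H_m\}$ is a decomposition and $\delta\in\cC_{d(\delta)}$. By (1), we have $\delta\in\cC_d$ for all $d\geq d(\delta)$.

Conversely, suppose that $\delta$ lies in the interior of a model $(N_i)$ of $d$. Then each $E_j$ lies in a single $N_i$. Since $P(\delta)$ is simply connected, this gives $H_j\leq D_i$. The $H_j$ generate $F$, so $m\geq2$ and $d(\delta)\leq d$.
\end{proof}

In particular, $\cC$ is the union of the $\cC_A$ and the $\cC_d$, so it is a subcomplex of $\cS$.

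\subsection{The equivalence}

We check the two hypotheses of Corollary~\ref{cor:cover}.

\begin{lemma}\label{lem:intersection}
For each simplex $x$ of $\cJ$, the complex $\cC_x=\bigcap_{v\in x}\cC_v$ is contractible.
\end{lemma}

\begin{proof}
Let $A$ be the largest factor in $x$, or $A=1$ if there is none. If $x$ contains no decomposition, then $\cC_x=\cS_A$ and Theorem~\ref{thm:contractible}(2) applies.

Otherwise $\cC_x=\cS_A\cap\cC_d$, where $d=\{D_1,\dots,D_k\}$ is the finest decomposition in $x$. The group $A_i=A\cap D_i$ is a free factor of $D_i$, and the $A_i$ generate $A$. By \eqref{eq:pi}, a system in $\cC_d$ lies in $\cS_A$ if and only if $A_i\leq G_i$ for all $i$. So \eqref{eq:join} gives $\cC_x=K_1*\dots*K_k$, where
\[
K_i=\begin{cases}
\{\partial N_i\}*\cS(N_i)&\text{if }A_i=1,\\
\cS_{A_i}(N_i)&\text{if }1\neq A_i\neq D_i,\\
\emptyset&\text{if }A_i=D_i.
\end{cases}
\]
In the first two cases $K_i$ is contractible. One of these cases occurs, because $A\neq F$.
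\end{proof}

\begin{lemma}\label{lem:cone}
For each $\delta\in\cC$, the full subcomplex $\cJ_\delta\subseteq\cJ$ on $\{v:\delta\in\cC_v\}$ is a cone.
\end{lemma}

\begin{proof}
If $\pi(\delta)\neq1$, then $\pi(\delta)$ is a vertex of $\cJ_\delta$. It contains every factor in $\cJ_\delta$, and by \eqref{eq:pi} it is split by every decomposition in $\cJ_\delta$. So it is a cone point. If $\pi(\delta)=1$, then $\cJ_\delta$ contains no factors, and $d(\delta)$ is a cone point by Lemma~\ref{lem:Cd}(2).
\end{proof}

Corollary~\ref{cor:cover} now gives the second equivalence in \eqref{eq:models}.

\begin{proposition}\label{prop:JC}
There is a homotopy equivalence $\cJ\simeq\cC$.\qed
\end{proposition}

\section{The homotopy type of \texorpdfstring{$\cC$}{C}}\label{sec:connectivity}

In this paper, a \emph{pillar} is a system $p$ with exactly two pieces, such that the base piece is a punctured sphere and every sphere of $p$ is adjacent to both pieces. Denote the second piece by $Q_p$. Counting the rank of $\pi_1(M)$ shows that
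\[
Q_p\cong M_{n+1-|p|,\,|p|},\qquad\text{so that}\qquad |p|\leq n+1 .
\]

Let $\delta\in\cS\setminus\cC$, so that $P(\delta)$ is a punctured sphere and $E(\delta)$ is connected. No sphere of $\delta$ has $P(\delta)$ on both sides: its tubular neighbourhood would be all of $E(\delta)$, forcing $n=1$. Hence the spheres adjacent to $P(\delta)$ form a pillar $p(\delta)$. For a given pillar $p$, the systems $\delta\notin\cC$ with $p(\delta)=p$ are exactly the simplices of $p*\cS(Q_p)$ that contain $p$. Here $p$ is regarded as a full simplex, and $\partial p$ will denote its boundary.

\begin{lemma}\label{lem:faces}
Let $\delta'\subseteq\delta$ be systems outside $\cC$. If $\delta'$ does not contain $p(\delta)$, then $|p(\delta')|>|p(\delta)|$.
\end{lemma}

\begin{proof}
The punctured sphere $P(\delta')$ is obtained from $P(\delta)$ by gluing on one or more other pieces of $\delta$. Since it is simply connected, these pieces are punctured spheres, and they can be attached one at a time along single spheres. Each has at least three boundary components, because the spheres of $\delta$ do not bound balls and are pairwise non-parallel. So each attachment increases the number of boundary components. That number starts at $|p(\delta)|+1$ and ends at $|p(\delta')|+1$.
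\end{proof}

\begin{proposition}\label{prop:attach}
Let $X$ be the union of $\cC$ and the complexes $p*\cS(Q_p)$ for all pillars with $|p|=n+1$. Then $X$ is contractible. Up to homotopy equivalence relative to $\cC$, it is obtained from $\cC$ by attaching cells of dimension $2n-2$.
\end{proposition}

\begin{proof}
Let $X_k$ consist of $\cC$ and all $\delta\notin\cC$ with $|p(\delta)|\geq k$. By Lemma~\ref{lem:faces}, these are subcomplexes
\[
\cC=X_{n+2}\subseteq X_{n+1}=X\subseteq X_n\subseteq\dots\subseteq X_1=\cS,
\]
and $X_k$ arises from $X_{k+1}$ by gluing in $p*\cS(Q_p)$ along $\partial p*\cS(Q_p)$, separately for each pillar $p$ of size $k$.

If $k\leq n$, then $\cS(Q_p)$ is contractible by Theorem~\ref{thm:contractible}(1). We are then gluing contractible complexes along contractible subcomplexes, so $X_{k+1}\hookrightarrow X_k$ is a homotopy equivalence. Hence $X\simeq\cS$ is contractible.

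If $k=n+1$, then $\cS(Q_p)\cong T_n$. By Theorem~\ref{thm:trees}, the contractible complex $p*\cS(Q_p)$ is glued along
\[
\partial p*\cS(Q_p)\simeq S^{n-1}*\bigvee S^{n-3}\simeq\bigvee S^{2n-3}.
\]
Up to homotopy, this attaches a cone on a wedge of $(2n-3)$-spheres, that is, a collection of $(2n-2)$-cells.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:CBJ} and~\ref{prop:JC} give $\CB\simeq\cC$. By Proposition~\ref{prop:attach}, the complex $\cC$ is $(2n-4)$-connected, and $\widetilde H_i(\cC)\cong H_{i+1}(X,\cC)$ is free for $i=2n-3$ and zero otherwise. For $n\geq3$, the theorems of Hurewicz and Whitehead show that $\cC\simeq\bigvee S^{2n-3}$. For $n=2$, the complex $\CB$ is a connected graph, so it is homotopy equivalent to a wedge of circles.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:module}]
The equivalences in \eqref{eq:models} are zigzags of $\Aut(F)$-equivariant poset maps. So there are equivariant isomorphisms
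\[
\widetilde H_{2n-3}(\CB)\cong H_{2n-2}(X,\cC)\cong\bigoplus_{|p|=n+1}H_n(p,\partial p)\otimes\widetilde H_{n-3}(\cS(Q_p)).
\]
Both pieces of a pillar of size $n+1$ are punctured spheres. Hence every bijection between two such pillars is realized by a diffeomorphism of $M$ fixing $\partial M$. Moreover, $F$ is the fundamental group of the graph with a vertex for each piece and an edge for each sphere of $p$. So an automorphism that fixes every sphere of $p$ is trivial. Thus $\Aut(F)$ permutes the summands transitively with stabilizer $\Sigma_{n+1}$, which acts on the corresponding summand as $\sgn\otimes V_n$.
\end{proof}

\begin{thebibliography}{BMP26}

\bibitem[AM22]{AM} J.~Aygun and J.~Miller, \emph{A degree theorem for the simplicial closure of Auter space}, arXiv:2208.12358.

\bibitem[BMP25]{BMP} B.~Br\"uck, J.~Miller and K.~I.~Piterman, \emph{An analogue of Rognes' connectivity conjecture for free groups}, arXiv:2512.19128.

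\bibitem[BMP26]{BMP26} B.~Br\"uck, J.~Miller and K.~I.~Piterman, \emph{Counterexamples to Rognes' connectivity conjecture}, arXiv:2612.16744.

\bibitem[BPW24]{BPW} B.~Br\"uck, K.~I.~Piterman and V.~Welker, \emph{The common basis complex and the partial decomposition poset}, arXiv:2402.10484.

\bibitem[Br\"u26]{Bru} B.~Br\"uck, \emph{Bond thickenings of the simplicial boundary of Outer space}, arXiv:2608.04456.

\bibitem[Hat95]{Hat} A.~Hatcher, \emph{Homological stability for automorphism groups of free groups}, Comment. Math. Helv. \textbf{70} (1995), 39--62.

\bibitem[HV98a]{HVCerf} A.~Hatcher and K.~Vogtmann, \emph{Cerf theory for graphs}, J. London Math. Soc. (2) \textbf{58} (1998), 633--655.

\bibitem[HV98b]{HV} A.~Hatcher and K.~Vogtmann, \emph{The complex of free factors of a free group}, Quart. J. Math. Oxford (2) \textbf{49} (1998), 459--468; corrected version, arXiv:2203.15602.

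\bibitem[Lau74]{Lau} F.~Laudenbach, \emph{Topologie de la dimension trois: homotopie et isotopie}, Ast\'erisque \textbf{12} (1974).

\bibitem[MPW23]{MPW} J.~Miller, P.~Patzt and J.~C.~H.~Wilson, \emph{On rank filtrations of algebraic $K$-theory and Steinberg modules}, arXiv:2303.00245.

\bibitem[Qui78]{Qui} D.~Quillen, \emph{Homotopy properties of the poset of nontrivial $p$-subgroups of a group}, Adv. Math. \textbf{28} (1978), 101--128.

\bibitem[Rog92]{Rog} J.~Rognes, \emph{A spectrum level rank filtration in algebraic $K$-theory}, Topology \textbf{31} (1992), 813--845.

\bibitem[RW96]{RW} A.~Robinson and S.~Whitehouse, \emph{The tree representation of $\Sigma_{n+1}$}, J. Pure Appl. Algebra \textbf{111} (1996), 245--253.

\end{thebibliography}

\end{document}
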